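\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title[Sharp second-order inequalities by completing squares]
{On second-order Caffarelli-Kohn-Nirenberg type inequalities: sharp constants by completing squares, classification of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 26D10, 35J30, 35B06}
\thanks{{\em Key words and phrases.} Caffarelli-Kohn-Nirenberg inequality; Stein-Weiss inequality; Sum of squares; Weighted fourth-order equation}

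\begin{abstract}
We give short proofs of two theorems of Deng and Tian. One classifies the nonnegative solutions of
\[
\Delta(|x|^{-\gamma}\Delta u)=|x|^\gamma u^{\frac{N+4+3\gamma}{N-4-\gamma}},\qquad N\geq 5,\quad -2<\gamma<0 .
\]
The other determines the sharp constants and the extremal functions of a two-parameter family of second-order Caffarelli-Kohn-Nirenberg type inequalities. We prove the inequalities first, by completing two squares in a one-dimensional energy. This requires neither the existence of an extremal function nor an Euler-Lagrange equation. We then prove the classification directly, with no assumption at infinity.
\end{abstract}

\maketitle

\section{{\bfseries Introduction and main results}}

\subsection{Stein-Weiss inequality and a fourth-order equation}

The inequality of Stein and Weiss \cite{SW58} adds power weights to the Hardy-Littlewood-Sobolev inequality. One case of it says that, for $N\geq5$, $-2<\gamma\leq0$, $p=\frac{2(N+\gamma)}{N-4-\gamma}$ and $p'=\frac{p}{p-1}$,
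\begin{equation}\label{sw}
\left|\int_{\R^N}\int_{\R^N}\frac{|x|^{\gamma/p}f(x)\,|y|^{\gamma/2}g(y)}{|x-y|^{N-2}}\dd x\dd y\right|
\leq C\|f\|_{L^{p'}(\R^N)}\|g\|_{L^2(\R^N)} .
\end{equation}
Lieb \cite{Lieb83} showed that the best constant is attained, and computed it for $\gamma=0$. The Euler-Lagrange system of \eqref{sw} leads to
\begin{equation}\label{eq}
\Delta(|x|^{-\gamma}\Delta u)=|x|^\gamma u^q,\qquad u\geq0,\qquad q=p-1=\frac{N+4+3\gamma}{N-4-\gamma}.
\end{equation}
Lin \cite{Li98} classified the entire solutions for $\gamma=0$. Radial solutions for $\gamma\neq0$ were studied in \cite{DT23,HW20,Ya21}. Deng and Tian \cite[Theorem 1.3]{DT24} stated the following result for smooth solutions in $\R^N$. Since $U$ is not $C^2$ at the origin, we ask only for boundedness there.

\begin{theorem}\label{thmeq}
Let $N\geq5$ and $-2<\gamma<0$. Suppose that $u\in C^4(\R^N\setminus\{0\})$ satisfies \eqref{eq} in $\R^N\setminus\{0\}$ and is bounded near the origin. Then either $u\equiv0$, or $u(x)=U_\lambda(x):=\lambda^{\frac{N-4-\gamma}{2}}U(\lambda x)$ for some $\lambda>0$, where
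\[
U(x)=\big[(N-4-\gamma)(N-2)(N+\gamma)(N+2+2\gamma)\big]^{\frac{N-4-\gamma}{4(2+\gamma)}}
\big(1+|x|^{2+\gamma}\big)^{-\frac{N-4-\gamma}{2+\gamma}} .
\]
\end{theorem}

\begin{remark}\rm
In \cite{DT24} this is deduced from a uniqueness theorem of Chen and Li \cite{CL08} for singular systems. That theorem rests on the symmetry theorem of Jin and Li \cite{JL06} for solutions of integral systems in suitable Lebesgue spaces. We quote neither result, but we keep their two ideas: moving planes in integral form, due to Chen, Li and Ou \cite{CLO06}, and the comparison of radial solutions at the origin \cite{CL08}. The integral equation comes from a test function estimate, in the spirit of \cite{CDM08}. The saving is that no regularity theory at the origin, no asymptotic analysis and no separate proof of $-\Delta u\geq0$ are needed. The one pointwise inequality \eqref{key} both starts the planes and keeps them moving.
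\end{remark}

\subsection{Caffarelli-Kohn-Nirenberg type inequality}

The weighted inequalities of Caffarelli, Kohn and Nirenberg \cite{CKN84}, abbreviated CKN, were extended to higher derivatives by Lin \cite{Li86}. Deng and Tian considered the second-order variant
\begin{equation}\label{ckn}
\int_{\R^N}|x|^{-\beta}\big|\mathrm{div}(|x|^\alpha\nabla u)\big|^2\dd x
\geq\mathcal S\left(\int_{\R^N}|x|^\beta|u|^p\dd x\right)^{\frac2p},
\qquad p=\frac{2(N+\beta)}{N-4+2\alpha-\beta}.
\end{equation}
Here $u$ is real and belongs to $\mathcal D_{\alpha,\beta}$, the completion of $C_0^\infty(\R^N)$ for the norm whose square is the left side. For $(\alpha,\beta)=(0,\gamma)$ it is equivalent to \eqref{sw}. They obtained the following sharp form \cite[Theorems 1.5 and 1.9]{DT24}. For $M>4$ write
\[
\mathcal B(M)=(M-4)(M-2)M(M+2)\left[\frac{\Gamma(M/2)^2}{2\Gamma(M)}\right]^{\frac4M}.
\]

\begin{theorem}\label{thmckn}
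Let $N\geq5$, $2-N<\alpha\leq0$ and $\alpha-2<\beta\leq\frac{N}{N-2}\alpha$. The best constant in \eqref{ckn} is
\begin{equation}\label{const}
\mathcal S=\left(\frac{2+\beta-\alpha}{2}\right)^{4-\frac4M}|\Sp|^{\frac4M}\,\mathcal B(M),
\qquad M=\frac{2(N+\beta)}{2+\beta-\alpha}.
\end{equation}
If $(\alpha,\beta)\neq(0,0)$, equality holds exactly for the functions
\begin{equation}\label{ext}
u(x)=A\big(\lambda+|x|^{2+\beta-\alpha}\big)^{-\frac{N-4+2\alpha-\beta}{2+\beta-\alpha}},\qquad A\in\R,\quad\lambda>0.
\end{equation}
\end{theorem}

The proof in \cite{DT24} starts from the existence of extremal functions \cite{MS14} and from Theorem \ref{thmeq}, which together give the case $\alpha=0$. It reaches $\alpha<0$ through a weighted Rellich-Sobolev inequality modelled on \cite{DMY20}, after long computations. For radial functions, the closest results are those of Huang and Wang \cite{HW20} and Yan \cite{Ya21}; see also \cite{DT23,OS25}. The constant is identified in \cite{HW20,Ya21} through an existence and uniqueness theorem for homoclinic solutions of a fourth-order ODE, for which see \cite{AT92,BM12}. In the unweighted case, the proofs in \cite{Ca19,FL10,Lieb83} use the existence of an optimizer together with conformal invariance. Our proof of Theorem \ref{thmckn} uses no existence or uniqueness theorem of this kind.

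\begin{remark}\rm
The main point is the identity \eqref{sos}, which we have not seen elsewhere. Its first square removes the second derivative from the energy. What remains is a first-order functional, to which the classical device of Sz.-Nagy \cite{Na41} and Bogomolny \cite{Bo76} applies.

The reduction to one dimension uses known ideas. Rearrangement for Stein-Weiss inequalities goes back to \cite{Lieb83}. The passage from $\alpha=0$ to $\alpha<0$ is Horiuchi's change of variable \cite{Ho97}, whose validity here is recorded in \cite[Remark 1.10]{DT24} as a consequence of the computations just mentioned. We work on the cylinder, as \cite{CW01,DELT09} do for first-order inequalities, and there this step can be read off from a Fourier multiplier.
\end{remark}

\subsection{Structure of the paper}

Section \ref{sec1d} contains the one-dimensional inequality, Section \ref{secckn} the proof of Theorem \ref{thmckn}, and Section \ref{seceq} the proof of Theorem \ref{thmeq}. We write
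\[
G(x)=\frac{|x|^{2-N}}{(N-2)|\Sp|},\qquad \|f\|_{s,\gamma}=\left(\int_{\R^N}|x|^\gamma|f|^s\dd x\right)^{\frac1s},
\]
and $f^*$ for the symmetric decreasing rearrangement of $|f|$. We use two textbook results. By Riesz's rearrangement inequality \cite[Theorem 3.7]{LL01}, $\int h\,(G*f)\leq\int h^*(G*f^*)$ for nonnegative $f,h$ whose positive superlevel sets have finite measure. By Newton's theorem \cite[Theorem 9.7]{LL01}, the mean of $|x-y|^{2-N}$ over $|x|=r$ is $\max\{r,|y|\}^{2-N}$.

\section{{\bfseries Sharp one-dimensional inequality}}\label{sec1d}

Fix $m>0$, and set $p=2+\frac4m$, $\mu=m(m+1)(m+2)(m+3)$, $W(t)=(\cosh t)^{-m}$ and
\[
E(w)=\int_\R\Big[(w'')^2+\big(m^2+(m+2)^2\big)(w')^2+m^2(m+2)^2w^2\Big]\dd t .
\]
The formula $(m^2-\partial_t^2)(\cosh t)^{-m}=m(m+1)(\cosh t)^{-m-2}$, used for $m$ and for $m+2$, gives
\begin{equation}\label{W}
\big((m+2)^2-\partial_t^2\big)\big(m^2-\partial_t^2\big)W=\mu W^{p-1},
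\qquad\text{hence}\qquad E(W)=\mu\int_\R W^p\dd t .
\end{equation}

\begin{proposition}\label{prop1d}
Every $w\in H^2(\R)$ satisfies $E(w)\geq\mathcal B(2m+4)\|w\|_{L^p(\R)}^2$. Equality holds exactly for $w=AW(\cdot-t_0)$ with $A,t_0\in\R$.
\end{proposition}

\begin{proof}
For $|z|\leq1$ put $s=|z|^{2/m}$ and
\[
\psi(z)=mz\big(m-(m+1)s\big),\qquad g(z)=m|z|\sqrt{1-s}.
\]
These are chosen so that $W''=\psi(W)$ and $|W'|=g(W)$. The function $\psi$ is $C^1$, and
\[
\omega(z):=m^2+(m+2)^2-2\psi'(z)=2(m+1)\big(2+(m+2)s\big)>0 .
\]
The two expressions
\begin{align*}
m^2(m+2)^2z^2-\psi(z)^2&=m^2(m+1)z^2\big(4+2ms-(m+1)s^2\big),\\
\omega(z)g(z)^2&=m^2(m+1)z^2\big(4+2ms-2(m+2)s^2\big)
\end{align*}
differ by $m^2(m+1)(m+3)z^2s^2=\frac{2\mu}{p}|z|^p$.

Let $w\neq0$. It is $C^1$ and tends to $0$ at $\pm\infty$. After a translation and a multiplication by a constant, we may assume that $w(0)=\max|w|=1$. An integration by parts gives
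\[
\int_\R\big(w''-\psi(w)\big)^2\dd t=\int_\R\Big[(w'')^2+2\psi'(w)(w')^2+\psi(w)^2\Big]\dd t .
\]
Subtracting this from $E(w)$ leaves $\int\omega(w)\big[(w')^2+g(w)^2\big]+\frac{2\mu}{p}\int|w|^p$. Therefore
\begin{equation}\label{sos}
\begin{split}
E(w)-\frac{2\mu}{p}\int_\R|w|^p\dd t
={}&\int_\R\big(w''-\psi(w)\big)^2\dd t+\int_\R\omega(w)\big(|w'|-g(w)\big)^2\dd t\\
&+2\int_\R\omega(w)g(w)|w'|\dd t .
\end{split}
\end{equation}
As $w$ goes from $0$ to $1$ and back to $0$, the last term is at least $4\int_0^1\omega g\dd z$. For $W$ it has exactly this value, and both squares vanish. So the left side of \eqref{sos} is at least its value at $W$. By \eqref{W} and Young's inequality,
\[
E(w)\geq\mu\left[\frac2p\int_\R|w|^p\dd t+\Big(1-\frac2p\Big)\int_\R W^p\dd t\right]
\geq\mu\left(\int_\R W^p\dd t\right)^{1-\frac2p}\|w\|_{L^p(\R)}^2 ,
\]
with equality for $w=W$. Conversely, equality forces $w''=\psi(w)$. Since $w(0)=1$, $w'(0)=0$ and $\psi$ is Lipschitz, this gives $w=W$.

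Finally, with $M=2m+4$ we have $1-\frac2p=\frac4M$, $16\mu=(M-4)(M-2)M(M+2)$ and $\int_\R W^p=\int_\R(\cosh t)^{-M}=2^{M-1}\Gamma(M/2)^2/\Gamma(M)$. Thus the constant is $\mathcal B(M)$.
\end{proof}

\section{{\bfseries Sharp CKN type inequality}}\label{secckn}

\noindent{\bf\em Proof of Theorem \ref{thmckn}.} Let $\mathcal S$ denote the number \eqref{const}.

\medskip
\noindent{\bfseries Step I: The cylinder and radial functions.}
Define $\kappa>0$ and $m$ by
\begin{equation}\label{par}
2\kappa=2+\beta-\alpha,\qquad 2\kappa(m+1)=N-2+\alpha .
\end{equation}
Then $p=2+\frac4m$ and $M=2m+4$. The hypothesis $\beta\leq\frac{N}{N-2}\alpha$ reads $2(m+1)\geq N-2$, so $m>0$. Put $r=|x|$, $\sigma=x/r$ and $t=\kappa\log r$. For a function $w(t,\sigma)$ on $\mathcal C=\R\times\Sp$ and $s\in\R$, polar coordinates give
\begin{equation}\label{polar}
\mathrm{div}\big(|x|^\alpha\nabla(r^{-\kappa s}w)\big)
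=\kappa^2r^{\alpha-2-\kappa s}\Big[(\partial_t-s)(\partial_t+2m+2-s)+\kappa^{-2}\Delta_{\Sp}\Big]w .
\end{equation}
The bracket equals $\mathcal L_+$ for $s=m$ and $\mathcal L_-$ for $s=m+2$, where
\[
\mathcal L_\pm=\partial_t^2\pm2\partial_t-m(m+2)+\kappa^{-2}\Delta_{\Sp}.
\]
With $u=r^{-\kappa m}w$, the two integrals in \eqref{ckn} are $\kappa^3\int_{\mathcal C}|\mathcal L_+w|^2$ and $\kappa^{-1}\int_{\mathcal C}|w|^p$. Hence \eqref{ckn} becomes
\begin{equation}\label{cyl}
\|\mathcal L_+w\|_{L^2(\mathcal C)}^2\geq|\Sp|^{\frac4M}\,\mathcal B(M)\,\|w\|_{L^p(\mathcal C)}^2 .
\end{equation}
Expand $w=\sum_jw_j(t)Y_j(\sigma)$ in an orthonormal basis of eigenfunctions of $-\Delta_{\Sp}$, with eigenvalues $0=c_0<c_1\leq c_2\leq\cdots$. By Plancherel's theorem,
\begin{equation}\label{mult}
\|\mathcal L_+w\|_{L^2(\mathcal C)}^2=\sum_j\int_\R P_j(\xi)|\widehat{w_j}(\xi)|^2\dd\xi,\qquad
P_j(\xi)=\Big(\xi^2+m(m+2)+\frac{c_j}{\kappa^2}\Big)^2+4\xi^2 .
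\end{equation}
Since $P_j(\xi)$ is comparable to $(1+\xi^2+c_j)^2$, the operator $\mathcal L_+$ is an isomorphism from $H^2(\mathcal C)$ onto $L^2(\mathcal C)$. The image of $C_0^\infty(\R^N)$ under $u\mapsto w$ contains $C_0^\infty(\mathcal C)$, and it lies in $H^2(\mathcal C)$ because $m>0$. So $\mathcal D_{\alpha,\beta}$ corresponds to $H^2(\mathcal C)$.

If $u$ is radial, the left side of \eqref{cyl} is $|\Sp|E(w)$. Proposition \ref{prop1d} then gives \eqref{ckn}, with equality exactly for $w=AW(\cdot-t_0)$, that is, for the functions \eqref{ext}. It remains to prove \eqref{ckn} for all $u$, and to show that equality forces $u$ to be radial when $(\alpha,\beta)\neq(0,0)$.

\medskip
\noindent{\bfseries Step II: The case $\alpha=0$.}
Write $\beta=\gamma\in(-2,0]$. By Step I, $-\Delta$ is an isometry from $\mathcal D_{0,\gamma}$ onto $\mathcal H=L^2(|x|^{-\gamma}\mathrm{d}x)$. Its inverse is $f\mapsto G*f$. Indeed, this holds on the dense subspace $\Delta C_0^\infty(\R^N)$, and $f\mapsto G*f$ is continuous from $\mathcal H$ to $L^1_{\rm loc}$ by the Cauchy-Schwarz inequality, since $\int|x|^\gamma(1+|x|)^{4-2N}\mathrm{d}x<\infty$.

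For $\delta>0$, the centred ball is the only minimizer of $\int_\Omega|x|^\delta\mathrm{d}x$ among sets of given measure, up to null sets. Integrating over superlevel sets, we get
\begin{equation}\label{rear}
\|f^*\|_{s,\delta}\leq\|f\|_{s,\delta}\qquad(\delta\geq0,\ s\geq1),
\end{equation}
and for $\delta>0$ equality of finite norms forces $|f|=f^*$.

Let $u\in\mathcal D_{0,\gamma}$, $f=-\Delta u$ and $\delta=-\frac{\gamma}{p-1}\geq0$. Then $f^*\in\mathcal H$ by \eqref{rear}, so $G*f^*$ is a radial element of $\mathcal D_{0,\gamma}$. Let $h\geq0$ with $\|h\|_{p',\delta}=1$. We apply in turn Riesz's inequality, H\"older's inequality, and the radial case together with \eqref{rear}:
\[
\int_{\R^N}h|u|\dd x\leq\int_{\R^N}h^*(G*f^*)\dd x
\leq\|h^*\|_{p',\delta}\,\|G*f^*\|_{p,\gamma}
\leq\|h^*\|_{p',\delta}\,\mathcal S^{-\frac12}\|f\|_{\mathcal H}.
\]
Here $\|h^*\|_{p',\delta}\leq1$, and the supremum of the left side over $h$ is $\|u\|_{p,\gamma}$. This proves \eqref{ckn}.

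Suppose that $\gamma<0$ and that $u\neq0$ gives equality. The supremum is attained at a multiple $h$ of $|x|^\gamma|u|^{p-1}$. For this $h$ we must have $\|h^*\|_{p',\delta}=1$, so $h=h^*$. Hence $|u|$ is radial. Then so is $u$, because $|\nabla_\sigma w|=\big|\nabla_\sigma|w|\big|=0$ almost everywhere.

\medskip
\noindent{\bfseries Step III: The case $\alpha<0$.}
Put $\kappa_0=\frac{N-2}{2(m+1)}$, so that $\kappa<\kappa_0\leq1$. Under \eqref{par}, the parameters $(\kappa_0,m)$ belong to the pair $(0,2\kappa_0-2)$. So \eqref{cyl} holds with $\kappa_0$ in place of $\kappa$, by Step II. Now lower $\kappa_0$ to $\kappa$, keeping $m$ and $w$ fixed. The right side of \eqref{cyl} does not change. By \eqref{mult} the left side increases, and strictly so unless $w_j=0$ for all $j\geq1$. Thus \eqref{ckn} holds, and equality forces $u$ to be radial.
\qed

\section{{\bfseries Classification of solutions}}\label{seceq}

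In this section $(\alpha,\beta)=(0,\gamma)$ with $-2<\gamma<0$. Thus $2\kappa=2+\gamma$, $2\kappa(m+1)=N-2$ and $q=1+\frac4m$. A \emph{solution} is a function $u\in C^4(\R^N\setminus\{0\})$ that satisfies \eqref{eq} away from the origin. With $u=r^{-\kappa m}w$, two applications of \eqref{polar} turn \eqref{eq} into
\begin{equation}\label{eqcyl}
\kappa^4\mathcal L_-\mathcal L_+w=w^q\qquad\text{on }\mathcal C .
\end{equation}
This equation is invariant under translations in $t$ and under $t\mapsto-t$. By \eqref{W} it is solved by $(\kappa^4\mu)^{m/4}W$, which corresponds to $U$. So every $U_\lambda$ is a solution.

Let $Tf=G*(|x|^\gamma f)$. By Step II above, or simply by \eqref{sw}, $\|Tf\|_{p,\gamma}\leq C\|f\|_{2,\gamma}$. As $T$ is symmetric for the measure $|x|^\gamma\mathrm{d}x$, duality gives
\begin{equation}\label{T}
\|T^2f\|_{p,\gamma}\leq C\|f\|_{p',\gamma}.
\end{equation}
Denoting spherical means by a bar, Newton's theorem gives, for $f\geq0$,
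\begin{equation}\label{newton}
\overline{Tf}(r)=\frac1{N-2}\int_0^\infty\max\{r,\rho\}^{2-N}\,\bar f(\rho)\,\rho^{N-1+\gamma}\dd\rho .
\end{equation}

\begin{lemma}\label{lemrep}
For every solution $u$, the function $v=T(u^q)$ is finite in $\R^N\setminus\{0\}$, and $u=Tv$ there.
\end{lemma}

\begin{proof}
Say that $f\in X_s$ if the integrals of $r^{\kappa s}|f|$ over $[\tau,\tau+1]\times\Sp\subset\mathcal C$ are bounded uniformly in $\tau\in\R$. Take $\chi\in C_0^\infty(\R)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[0,1]$, and an integer $\ell$ with $\ell-4\geq\ell/q$. Test \eqref{eqcyl} with $\eta=\chi(t-\tau)^\ell$. Since $|\mathcal L_-\mathcal L_+\eta|\leq C\eta^{1/q}$, we get
\[
\int_{\mathcal C}w^q\eta\leq C\int_{\mathcal C}w\,\eta^{1/q}\leq C'\Big(\int_{\mathcal C}w^q\eta\Big)^{1/q},
\]
with $C'$ independent of $\tau$. Hence $u^q\in X_{m+4}$ and $u\in X_m$.

In the variable $t$, formula \eqref{newton} says that $r^{\kappa s}\overline{Tf}$ is the convolution of $r^{\kappa(s+2)}\bar f$ with a multiple of $\min\{e^{st},e^{-(2m+2-s)t}\}$. So $T$ maps $X_{s+2}$ into $X_s$ whenever $0<s<2m+2$. It follows that $v\in X_{m+2}$ and $Tv\in X_m$.

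Write $u-Tv=r^{-\kappa m}z$. Since $-|x|^{-\gamma}\Delta Tf=f$ in distributions for $f=u^q$ and $f=v$, we have $\mathcal L_-\mathcal L_+z=0$. Each coefficient $z_j(t)$ is tempered, because $u-Tv\in X_m$, and $P_j\widehat{z_j}=0$. As $P_j>0$, we get $z=0$. Thus $u=Tv$ almost everywhere. A Newtonian potential of a nonnegative density, if finite almost everywhere, is continuous wherever the density is locally bounded. So $v$, and then $Tv$, are continuous in $\R^N\setminus\{0\}$.
\end{proof}

\begin{lemma}\label{lemsym}
If $u$ is a solution and $\int_{|x|>1}|x|^\gamma u^p\dd x<\infty$, then $u$ is radial.
\end{lemma}

\begin{proof}
We may assume $u\not\equiv0$, so that $u,v>0$ by Lemma \ref{lemrep}. Fix a unit vector $e$. For $\theta>0$, let $x^\theta$ be the reflection of $x$ in the plane $\{x\cdot e=\theta\}$, and put
\[
\Sigma_\theta=\{x\cdot e>\theta\}\setminus\{2\theta e\},\qquad
[f]_\theta(x)=\big(f(x)-f(x^\theta)\big)_+\mathbf 1_{\Sigma_\theta}(x).
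\]
For $x,y\in\Sigma_\theta$ we have $G(x-y)>G(x^\theta-y)$ and $|y^\theta|^\gamma>|y|^\gamma$. So for $f=v$ or $f=u^q$, and $x\in\Sigma_\theta$,
\[
Tf(x)-Tf(x^\theta)=\int_{\Sigma_\theta}\big(G(x-y)-G(x^\theta-y)\big)\big(|y|^\gamma f(y)-|y^\theta|^\gamma f(y^\theta)\big)\dd y<T[f]_\theta(x).
\]
Using both cases, and $[u^q]_\theta\leq qu^{q-1}[u]_\theta$, we obtain
\begin{equation}\label{key}
u(x)-u(x^\theta)<q\,T^2\big(u^{q-1}[u]_\theta\big)(x),\qquad x\in\Sigma_\theta .
\end{equation}
Let $A_\theta$ be the open set $\{x\in\Sigma_\theta:u(x)>u(x^\theta)\}$. By \eqref{key}, \eqref{T} and H\"older's inequality,
\[
\|[u]_\theta\|_{p,\gamma}\leq C\,\|u\mathbf 1_{A_\theta}\|_{p,\gamma}^{p-2}\,\|[u]_\theta\|_{p,\gamma},
\]
and these norms are finite. Hence there is $\varepsilon>0$, independent of $\theta$, such that $A_\theta$ is empty as soon as $\|u\mathbf 1_{A_\theta}\|_{p,\gamma}<\varepsilon$.

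The set $\Theta=\{\theta>0:A_\theta=\emptyset\}$ therefore contains all large $\theta$. It is closed in $(0,\infty)$ by the continuity of $u$. It is also open. Indeed, if $\theta_0\in\Theta$, then \eqref{key} gives $u(x)<u(x^{\theta_0})$ in $\Sigma_{\theta_0}$. So $\mathbf 1_{A_\theta}\to0$ almost everywhere as $\theta\to\theta_0$, and $\|u\mathbf 1_{A_\theta}\|_{p,\gamma}\to0$ by dominated convergence.

Thus $\Theta=(0,\infty)$. Letting $\theta\to0$, and doing the same for $-e$, we see that $u$ is symmetric about $\{x\cdot e=0\}$. Since $e$ is arbitrary, $u$ is radial.
\end{proof}

\noindent{\bf\em Proof of Theorem \ref{thmeq}.}
Let $u\not\equiv0$. Since $u$ is bounded near the origin, $w=O(e^{mt})$ as $t\to-\infty$. So Lemma \ref{lemsym} applies to the solution corresponding to $w(-t,\sigma)$, and $u$ is radial.

Let $f\geq0$ be radial and bounded near the origin, with $Tf$ finite away from the origin. Since $\gamma>-2$, formula \eqref{newton} shows that $Tf(0)$ is finite and that
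\[
Tf=Tf(0)-Vf,\qquad Vf(r):=\frac1{N-2}\int_0^r\Big(1-\frac{\rho^{N-2}}{r^{N-2}}\Big)f(\rho)\,\rho^{1+\gamma}\dd\rho .
\]
In the variable $y=r^{2+\gamma}$, $V$ is a Volterra operator with a bounded nonnegative kernel, and $V1$ is a multiple of $y$. Taking $f=u^q$ and then $f=v$, we find that $u$ extends continuously to the origin, that $0<u\leq u(0)$, and that
\[
u=u(0)-v(0)\,V1+V^2(u^q).
\]
The same applies to $U_\lambda$. Choose $\lambda$ with $U_\lambda(0)=u(0)$. Then $d=u-U_\lambda$ is bounded, and $u^q-U_\lambda^q=hd$ with $h$ bounded and nonnegative. Hence, for some constant $c$,
\[
d=cy+Kd,\qquad Kf:=V^2(hf).
\]
Since $|K^jd|\leq\|d\|_\infty(Cy)^{2j}/(2j)!\to0$, iteration gives $d=c\sum_{j\geq0}K^jy$. Every $K^jy$ is nonnegative, so $|d|\geq|c|\,y$. As $d$ is bounded, $c=0$. Therefore $d=0$, that is, $u=U_\lambda$.
\qed

\end{document}
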